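\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Connectivity of the critical locus for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical locus of a partially hyperbolic complex H\'enon map of any degree with disconnected Julia set is irreducible. We also construct hyperbolic quadratic H\'enon maps whose Julia set and critical locus are both connected. This settles a conjecture of Firsova, Radu and Tanase: one implication is true and the other is false. The connectivity of the Julia set is detected instead by the boundary of the critical locus.
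\end{abstract}

\maketitle

\section{Introduction}

For a polynomial in one variable, finitely many orbits decide the connectivity of the Julia set: it is disconnected precisely when some critical point escapes. A polynomial automorphism of $\C^2$ has no critical points, and their role passes to tangencies between dynamically defined foliations and laminations.

By a H\'enon map we mean a finite composition $H$ of maps $(x,y)\mapsto(P(x)-ay,x)$ with $\deg P\geq2$ and $a\neq0$. Up to conjugacy, these are all the polynomial automorphisms with non-trivial dynamics \cite{FM}. We denote the degree of $H$ by $d$. Replacing $H$ by its inverse, we assume throughout that its Jacobian has modulus at most one. The quadratic family is
\[
H_{c,a}(x,y)=(x^2+c-ay,\,x).
\]
Let $K^\pm$ be the sets of points with bounded forward/backward orbit, and let $U^\pm=\C^2\setminus K^\pm$, $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. The escaping sets $U^\pm$ carry invariant holomorphic foliations $\F^\pm$ \cite{HOV1}. Their tangencies form an invariant analytic curve $\Crit$ in $U^+\cap U^-$, the \emph{critical locus} \cite{BS5}. One also considers the set $\Crit^s$ of tangencies of $\F^-$ with stable manifolds, and the set $\Crit^u$ of tangencies of $\F^+$ with unstable manifolds. Bedford and Smillie \cite{BS6} showed that $J$ is connected if and only if there are no tangencies of the last kind.

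Much less is known about $\Crit$ itself. Lyubich and Robertson \cite{LR} treated small perturbations of hyperbolic polynomials with connected Julia set and simple critical points. There $\Crit$ is a disjoint union of infinitely many punctured disks. Tanase \cite{T} found the same picture for semi-parabolic perturbations. For small perturbations of quadratic polynomials with disconnected Julia set, Firsova \cite{F} proved that $\Crit$ is connected and described its topology (see also \cite{FL}). This description was then extended to a part of the horseshoe locus.

\begin{thm}[Firsova, Radu, Tanase \cite{FRT}]\label{thm:FRT}
If $|c|>18.75\,(1+|a|)^2$, then the critical locus of $H_{c,a}$ is smooth and irreducible, and its boundary is $J^+\cup J^-$.
\end{thm}

These examples led to the following conjecture.

\begin{conj}[\cite{FRT}]
For a dissipative (partially) hyperbolic quadratic H\'enon map, $J$ is connected if and only if $\Crit$ is disconnected.
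\end{conj}

As in \cite{LP}, we call $H$ \emph{partially hyperbolic} if there is a continuous invariant splitting $E^s\oplus E^c$ over $J$ with $\|DH^n|_{E^s}\|\leq\frac12\|DH^n|_{E^c}\|$ for some $n\geq1$. Hyperbolic maps are partially hyperbolic. Our first result proves one implication of the conjecture, in a stronger form and in every degree.

\begin{thmx}\label{thm:A}
Let $H$ be a partially hyperbolic H\'enon map. If $J$ is disconnected, then $\Crit$ is irreducible, and in particular connected.
\end{thmx}

This applies to every complex horseshoe, and equally to maps with attracting cycles or with non-trivial components of $J$. No smallness of the Jacobian is required. The other implication of the conjecture is false.

\begin{thmx}\label{thm:B}
There is an open set of parameters $(c,a)$, accumulating at $(-2,0)$, for which $H_{c,a}$ is hyperbolic, $J$ is connected, and $\Crit$ is irreducible.
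\end{thmx}

The critical locus does detect the connectivity of $J$, through its boundary $\partial\Crit=\overline\Crit\setminus\Crit$.

\begin{thmx}\label{thm:C}
Let $H$ be a partially hyperbolic H\'enon map. If $J$ is disconnected, then $\partial\Crit=J^+\cup(J^-\cap U^+)$. If $J$ is connected, then $\partial\Crit\cap J^+\cap U^-\subset\Crit^s$. In particular, $J$ is disconnected if and only if $J^+\subset\partial\Crit$.
\end{thmx}

Theorems \ref{thm:A} and \ref{thm:C} extend the statements of Theorem \ref{thm:FRT} on irreducibility and on the boundary. We make no claim about smoothness, and we do not know whether Theorem \ref{thm:A} holds without partial hyperbolicity.

Since there is no explicit model in this generality, we study $\Crit$ along orbits which spend a long time near $J$. In suitable charts it then converges to a grid of horizontal and vertical lines, indexed by stable and unstable critical points. Every irreducible component must turn at every crossing of the grid (Section \ref{sec:passages}). This is the general form of the handles of \cite{F,FRT}. A density argument (Section \ref{sec:islands}) lets us steer any component to a prescribed crossing. Multiple critical points could still split $\Crit$ into several components, so we prove that a simple one exists (Section \ref{sec:simple}). The examples of Theorem \ref{thm:B} are built in Section \ref{sec:examples}. In them, the two main folds of $J^-$ fall into an attracting basin, while the point midway between the folds escapes.

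Several tools are borrowed. Our islands are the transversals of Dujardin \cite{D}, whose argument we follow to produce them; see \cite{D,DL2} for the structure of disconnected Julia sets. The rescaling in Section \ref{sec:islands} is in the spirit of \cite{BS8}. The normal family arguments of Section \ref{sec:cones} have close relatives in \cite{LP,BD}, and our charts are crossed mappings in the sense of \cite{HOV2}. Section \ref{sec:examples} uses a complex version of renormalization near a homoclinic tangency \cite{PT}. The idea that different folds of one H\'enon map can follow different one-dimensional dynamics appears in the work of Ishii \cite{I}.

\section{Escaping sets and islands}\label{sec:islands}

We recall some standard facts \cite{HOV1,FS,BS1,BS2}. The Green functions $G^\pm$ are non-negative, plurisubharmonic and locally H\"older continuous. They vanish exactly on $K^\pm$, are pluriharmonic on $U^\pm$, and satisfy $G^\pm\circ H=d^{\pm1}G^\pm$. The function $\max(G^+,G^-)$ is proper. The holomorphic forms $\partial G^\pm$ have no zeros on $U^\pm$ and define $\F^\pm$, so that
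\[
\Crit=\{\partial G^+\wedge\partial G^-=0\}.
\]
For every saddle point $p$, the manifolds $W^s(p)$ and $W^u(p)$ are copies of $\C$, dense in $J^+$ and $J^-$ respectively. Our assumption on the Jacobian gives $\operatorname{int}K^-\subset\operatorname{int}K^+$ \cite{FM}, hence $J^+\cap K^-=J$. None of the sets $K^\pm$, $J$, $\Crit$ changes when $H$ is replaced by an iterate.

\begin{thm}[{\cite[Theorems 0.1, 0.2, 2.1, 4.1, 5.1]{BS6}}]\label{thm:BS}
If $J$ is disconnected, then for every saddle $p$ no component of $W^u(p)\cap U^+$ or of $W^s(p)\cap U^-$ is simply connected. If $J$ is connected, then $J^-\cap U^+$ is laminated by Riemann surfaces on which $G^+$ has no critical points.
\end{thm}

\begin{lemma}[{\cite{BLS}, \cite[Lemma 5.1]{DL1}}]\label{lemma:transverse}
A holomorphic disk on which $G^+$ is not harmonic meets $W^s(p)$ transversely, for every saddle $p$. The same holds for $G^-$ and $W^u(p)$.
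\end{lemma}

\begin{defn}
Let $\Delta$ be a disk or the plane, let $\phi:\Delta\to\C^2$ be holomorphic, and let $g=G^+\circ\phi$. An \emph{island} is a Jordan domain $D\Subset\Delta$ such that $g$ is positive on $\partial D$ and has a zero in $D$. Islands for $G^-$ are defined in the same way.
\end{defn}

By the minimum principle, an island has positive mass for the measure $dd^cg$. It remains an island, with mass bounded below, under small perturbations of $\phi$.

\begin{lemma}[\textbf{Choice of a saddle}]\label{lemma:saddle}
If $J$ is disconnected, there is a saddle $p$ which lies in an island of $W^u(p)$ for $G^+$ and in an island of $W^s(p)$ for $G^-$. The function $G^+$ has a critical point on $W^u(p)\cap U^+$, and $G^-$ has one on $W^s(p)\cap U^-$.
\end{lemma}

\begin{proof}
Take any saddle $p_0$, and assume that it is fixed. By Theorem \ref{thm:BS} there are islands $D\subset W^u(p_0)$ and $D'\subset W^s(p_0)$. By Lemma \ref{lemma:transverse} and the inclination lemma, some $H^n(D)$ meets $D'$ transversely at a point $z$. This point belongs to a horseshoe. In the horseshoe, periodic points are dense and the invariant manifolds vary continuously on compact sets. Any periodic point $p$ of it close enough to $z$ therefore lies in islands of both kinds.

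Assume now that $p$ is fixed, and let $D\ni p$ be an island of $W^u(p)$. The disks $H^n(D)$ exhaust $W^u(p)$, and the minimum of $G^+$ on their boundaries tends to infinity. So the components of $\{G^+<t\}$ in $W^u(p)$ are relatively compact. The set $K^+\cap W^u(p)$ is invariant and is not reduced to $p$, so it has a point $p'\notin D$. The points $p$ and $p'$ lie in different components of $\{G^+<t\}$ for small $t$, and in the same one for large $t$. Hence $G^+$ has a positive critical value. The argument for $W^s(p)$ is the same.
\end{proof}

Whenever $J$ is disconnected, $p$ denotes this saddle, and we pass to an iterate which fixes it. The next result says that islands are found on every side of $K^+$. It uses no hyperbolicity, and it holds for $G^-$ with the same proof.

\begin{prop}[\textbf{Islands}]\label{prop:islands}
Suppose that $J$ is disconnected. Let $\phi:\Delta\to\C^2$ be a holomorphic disk, let $g=G^+\circ\phi$, and let $W\neq\Delta$ be a component of $\{g>0\}$. Then there is an island $D$ with $D\cap\{g>0\}\subset W$.
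\end{prop}

\begin{proof}
First note that every disk on which $G^+$ is not harmonic contains an island. Indeed, by Lemma \ref{lemma:transverse} and the inclination lemma, its iterates contain disks converging to a neighborhood of an island of $W^u(p)$.

Let $\nu=dd^cg$ and let $E$ be the union of all islands. We claim that $\nu(\Delta\setminus E)=0$. Otherwise, by the Besicovitch differentiation theorem, there is $\xi\in\operatorname{supp}\nu$ such that, as $\rho\to0$,
\begin{equation}\label{eq:density}
\nu(E\cap\D(\xi,\rho))=o\big(\nu(\D(\xi,\rho))\big)\qquad\text{and}\qquad \nu(\D(\xi,\rho))\geq\rho^3 .
\end{equation}
We have $g(\xi)=0$. Let $M(\rho)$ be the maximum of $g$ on $\overline\D(\xi,\rho)$. Jensen's formula gives $\nu(\D(\xi,\rho))\leq CM(2\rho)$. So $M(\rho)$ is at least a constant times $\rho^3$, and there are $\rho_j\to0$ with $M(4\rho_j)\leq4^4M(\rho_j)$. Choose $n_j\to\infty$ with $1\leq d^{n_j}M(\rho_j)<d$, and put
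\[
\phi_j(t)=H^{n_j}\circ\phi(\xi+\rho_jt),\qquad |t|<4 .
\]
Both $G^+\circ\phi_j$ and $G^-\circ\phi_j$ are uniformly bounded, so a subsequence of $\phi_j$ converges to a map $\phi_\infty$. The function $G^+\circ\phi_\infty$ vanishes at $0$ and reaches the value $1$ on $\overline\D$. It is therefore not harmonic on $\{|t|<2\}$, and there is an island $D$ of $\phi_\infty$ in that disk. For large $j$, the set $\xi+\rho_jD$ is an island of $\phi$ inside $\D(\xi,2\rho_j)$. Up to constant factors, its mass is at least
\[
d^{-n_j}\gtrsim M(4\rho_j)\gtrsim\nu(\D(\xi,2\rho_j)).
\]
This contradicts \eqref{eq:density} and proves the claim.

Let $u$ be equal to $g$ on $W$ and to $0$ elsewhere. Both $u$ and $g-u$ are subharmonic, so $dd^cu\leq\nu$. The measure $dd^cu$ is carried by $\partial W$, and it is not zero by the minimum principle. By the claim, some island $D$ meets $\partial W$, and hence $W$. By the maximum principle, every component of $D\cap\{g>0\}$ reaches $\partial D$. Thus $\overline D\cap\{g>0\}$ is connected, and so it lies in $W$.
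\end{proof}

\section{Invariant families of cones and disks}\label{sec:cones}

From now until the end of Section \ref{sec:proofs}, $H$ is partially hyperbolic. Since the Jacobian has modulus at most one, $E^s$ is uniformly contracted. After passing to an iterate, there are narrow continuous cone fields $\K^s$ and $\K^c$ around $E^s$ and $E^c$, defined on a neighborhood $N$ of $J$, with the following properties. The field $\K^c$ is strictly invariant under $DH$. The field $\K^s$ is strictly invariant under $DH^{-1}$, which expands it by a factor at least $4$. The compact sets
\[
\Lambda=\overline{\{0<G^+<\delta,\ G^-<\delta\}}
\]
shrink to $J^+\cap K^-=J$ as $\delta\to0$. We take $\delta$ so small that $\Lambda\subset\operatorname{int}N$.

The cones extend $E^s$ to an invariant line field on $J^+$, and $E^c$ to an invariant line field on $J^-\cap U^+$. At a point of $J$ or of $J^-\cap U^+$, a vector outside $E^c$ eventually enters $\K^s$ under backward iteration, and then grows exponentially. By the Cauchy estimates,
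\begin{equation}\label{eq:tangent}
\text{every holomorphic disk in $K^-$ is tangent to $E^c$ at such points.}
\end{equation}
We define
\[
\Crit^s=\{r\in J^+\cap U^-:\ T_r\F^-=E^s(r)\},\qquad \Crit^u=\{q\in J^-\cap U^+:\ T_q\F^+=E^c(q)\}.
\]

At each $z\in\Lambda$ we use affine coordinates $(x,y)$ centered at $z$, with the $x$-axis along the axis of $\K^c$ and the $y$-axis along that of $\K^s$. A \emph{vertical disk} of radius $\rho$ centered at $z$ is a holomorphic graph over $\{|y|<\rho\}$ which passes through $z$ and is tangent to $\K^s$. \emph{Horizontal disks} are defined similarly, using $\K^c$. The usual graph transform provides $\rho_0>0$, independent of $\delta$, with the following property.

\begin{itemize}
\item[(V)] Let $z,\dots,H^n(z)\in\Lambda$, and let $V$ be a vertical disk of radius $\rho\leq\rho_0$ centered at $H^n(z)$. Then $H^{-n}(V)$ contains a vertical disk of radius $\min(2^n\rho,\rho_0)$ centered at $z$. Its $k$-th image has diameter $O(2^{-k})$ for $k\leq n$. If $\rho$ is fixed, $n\to\infty$ and $z\to r$, then this disk converges to the local strong stable manifold $D^s(r)$ of radius $\rho_0$.
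\end{itemize}

\begin{lemma}\label{lemma:vertical} For small $\delta$ the following hold.
\begin{enumerate}
\item[(a)] Every point of $U^+$ close enough to $J$ is the center of a vertical disk of radius $\rho_0$ contained in $U^+$.
\item[(b)] Every horizontal disk centered in $J$ meets $U^+$, and every vertical disk centered in $J$ meets $U^-$.
\item[(c)] Every vertical disk of radius $\rho_0/4$ centered in $\Lambda$ meets $J^-$. In particular, $G^-$ is nowhere locally constant on $D^s(r)\cap U^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The orbit stays in $\Lambda$ for a long time, until it reaches the compact set $\Lambda\cap\{G^+\geq\delta/d\}\subset U^+$. There we take a vertical disk of fixed radius in $U^+$, and apply (V).

(b) The center of the horizontal disk is a limit of points of $U^+$. The vertical disks given by (a) at these points eventually meet the horizontal disk. The second statement follows from \eqref{eq:tangent}.

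(c) By (b), $G^-$ is not harmonic on a vertical disk centered in $J$. By compactness, the same holds for vertical disks of radius $\rho_0/4$ centered near $J$.
\end{proof}

The direction $E^c$ need not be expanded. The next lemma is the substitute we need.

\begin{lemma}[\textbf{Unstable disks}]\label{lemma:unstable}
Suppose that $J$ is disconnected, and let $Q$ be a compact subset of $J^-\cap\{0<G^+<\delta\}$. Every $q\in Q$ is the center of a horizontal disk $D^u(q)\subset J^-\cap\{0<G^+<\delta\}$, of radius independent of $q$. This disk depends continuously on $q$, and $G^+$ is not constant on it. Moreover, $\operatorname{diam}H^{-n}(D^u(q))\to0$ uniformly on $Q$.
\end{lemma}

\begin{proof}
Let $D\ni p$ be an island of $W^u(p)$. For large $n$, the set $H^n(D)\cap\{G^+<\delta\}$ is a closed submanifold of $\{G^+<\delta\}$. By \eqref{eq:tangent} it is tangent to $\K^c$ where $G^+>0$. So it contains a horizontal disk of definite radius centered at each of its points near $Q$. As $\bigcup H^n(D)=W^u(p)$ is dense in $J^-$, we obtain $D^u(q)$ as a limit.

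The backward images of these disks lie in $\Lambda$, so the maps $H^{-n}$ are equicontinuous on them. Suppose that two such disks pass through $q$. Take a point on each, close to $q$ and on a common vertical line. The backward orbits of the two points remain close forever, so by (V) the points coincide. Hence the disk is unique, and continuity follows.

Decrease the radius slightly. If the diameters did not tend to zero uniformly, a limit of the maps $H^{-n}|_{D^u(q)}$ would be a non-constant curve in $\Lambda\cap K^+\cap K^-\subset J$, tangent to $\K^c$. This contradicts Lemma \ref{lemma:vertical}(b).

Finally, fix $t\in(0,\delta)$ and let $Y$ be the set of $q\in J^-$ such that $G^+\equiv t$ on $D^u(q)$. It is compact, and by uniqueness it contains a holomorphic disk through each of its points. At a point of $Y$ of maximal norm this is impossible, so $Y$ is empty.
\end{proof}

\section{The critical locus along long orbits}\label{sec:passages}

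In this section $J$ is disconnected. Let $r\in J^+$ and $q\in J^-$ satisfy $0<G^-(r)<\delta$ and $0<G^+(q)<\delta$. We choose round bidisks $B_r\subset U^-$ and $B_q\subset U^+$ in the affine coordinates at these points, and rescale both to $\D^2$. Any sufficiently small radii will do, the upper bound being locally uniform in $r$ and $q$. Let $\iota^s(t)$ be the point of $D^s(r)\cap B_r$ with $y=t$, and let $\iota^u(s)$ be the point of $D^u(q)\cap B_q$ with $x=s$. Since the cones are narrow, these graphs stay within distance $1/4$ of the axes. The functions
\[
g^-=G^-\circ\iota^s,\qquad g^+=G^+\circ\iota^u
\]
are harmonic and non-constant. We have $r\in\Crit^s$ exactly when $\partial g^-(0)=0$, and we call $r$ \emph{simple} if this zero is simple. Likewise, $q\in\Crit^u$ exactly when $\partial g^+(0)=0$.

\begin{prop}[\textbf{Charts}]\label{prop:charts}
Suppose that $z_j\to r$ and $H^{n_j}(z_j)\to q$, with $n_j\to\infty$. For large $j$, the map $z\mapsto(s,t)=\big(x(H^{n_j}(z)),\,y(z)\big)$ is a biholomorphism from the component of $B_r\cap H^{-n_j}(B_q)$ containing $z_j$ onto $\D^2$. Its inverse $\Phi_j$ satisfies, uniformly,
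\[
\Phi_j(s,t)\to\iota^s(t),\qquad H^{n_j}\circ\Phi_j(s,t)\to\iota^u(s).
\]
\end{prop}

\begin{proof}
The points $z_j,\dots,H^{n_j}(z_j)$ lie in $\Lambda$. Using (V), pull back the vertical line of $B_q$ through $H^{n_j}(z_j)$ to a vertical disk of radius $\rho_0$ centered at $z_j$. By Lemma \ref{lemma:vertical}(c), the concentric disk of radius $\rho_0/4$ contains a point $z_j'\in J^-$. By (V), the points $q_j=H^{n_j}(z_j')$ tend to $q$. So $D^u(q_j)$ crosses $B_q$ as a graph $\iota_j(s)$, and $\iota_j\to\iota^u$.

The backward orbit of $\iota_j(s)$ lies in $\Lambda$. Pull back the line $\{x=s\}$ along this orbit, to a vertical disk $V_j(s)$ of radius $\rho_0$ centered at $H^{-n_j}(\iota_j(s))$. By Lemma \ref{lemma:unstable}, the distance from this center to $z_j'$ tends to zero. The limit points of $z'_j$ lie in the part of $D^s(r)$ of radius $\rho_0/4$. Hence $V_j(s)\cap B_r$ converges to $D^s(r)\cap B_r$, uniformly in $s$.

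Let $\Phi_j(s,t)$ be the point of $V_j(s)$ with $y=t$. By the implicit function theorem, $\Phi_j$ is a holomorphic right inverse of the map in the statement. So its image is open and closed in $B_r\cap H^{-n_j}(B_q)$, and it contains $z_j$ by construction. The second limit follows from $\operatorname{diam}H^{n_j}(V_j(s))\to0$.
\end{proof}

This proposition is symmetric in $r$ and $q$, and the rest of the section uses only it and Section \ref{sec:islands}. Each statement below therefore has a mirror image, in which the two directions of time are exchanged.

Put $G_j^+=d^{n_j}G^+\circ\Phi_j$ and $G_j^-=G^-\circ\Phi_j$. These pluriharmonic functions converge to $g^+(s)$ and $g^-(t)$. In the chart, $\Crit$ is the zero set of
\begin{equation}\label{eq:w}
w_j=\partial_sG_j^+\,\partial_tG_j^--\partial_tG_j^+\,\partial_sG_j^-\ \longrightarrow\ \partial g^+(s)\,\partial g^-(t).
\end{equation}
The zero set of the limit is a grid of horizontal and vertical lines.

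\begin{lemma}[\textbf{Crossings}]\label{lemma:turn}
Let $Z_j$ be irreducible components of $\Crit$ such that the curves $\Phi_j^{-1}(Z_j)$ all meet a fixed compact subset of $\D^2$. Along a subsequence, these curves converge to a non-empty union $Z_\infty$ of lines of the grid. If $Z_\infty$ contains a vertical line, then it contains every horizontal line of the grid, and vice versa.
\end{lemma}

\begin{proof}
By \eqref{eq:w} the curves have locally bounded area, and the first statement follows from Bishop's theorem \cite{Chi}. Suppose that $Z_\infty$ contains $\{s=s_0\}$ but not the line $\{t=t_0\}$ of the grid. Take a small bidisk $P$ centered at $(s_0,t_0)$ whose closure meets no other line of the grid. For large $j$, the curve $\Phi_j^{-1}(Z_j)\cap P$ is non-empty and projects properly to the $t$-disk. Near its boundary, $\partial_tG_j^-$ is close to $\partial g^-(t)$. By the argument principle, $\partial_tG_j^-$ vanishes at some point of this curve.

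At that point $\partial_sG_j^-\neq0$, because $\partial G^-$ has no zeros. So $w_j=0$ gives $\partial_tG_j^+=0$. Now $H^{n_j}\circ\Phi_j$ maps the lines $\{s=\mathrm{const}\}$ into vertical lines of $B_q$. Hence $\F^+$ is tangent to a vertical line at a point close to $\iota^u(s_0)$. This is impossible for small $P$, since at $\iota^u(s_0)$ it is tangent to the horizontal disk $D^u(q)$. The other case is symmetric.
\end{proof}

We now follow a component across all scales. Fix $r\in\Crit^s$ with $G^-(r)<\delta$. Take $B_r$ so small that $0$ is the only zero of $\partial g^-$, and let $\Delta=\{y=0\}\subset B_r$. For $z\in U^+$ close to $r$, define $n(z)$ by
\[
\delta/d^3\leq G^+(H^{n(z)}(z))<\delta/d^2 .
\]
Choose the bidisks $B_q$ with a common radius for $q\in J^-\cap\{\delta/d^4\leq G^+\leq\delta/d\}$, and fix $\rho_1>0$ much smaller than this radius. For $\xi\in\Delta\cap U^+$ close to $r$, the \emph{tube} $T(\xi)$ is the component containing $\xi$ of
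\[
\big\{z\in\tfrac12B_r:\ \|H^{n(\xi)}(z)-H^{n(\xi)}(\xi)\|<\rho_1\big\}.
\]
Let $\mathcal Z(\xi)$ be the set of irreducible components of $\Crit$ which meet $T(\xi)$.

Suppose that $\xi_j\to r$ in $\Delta\cap U^+$, that $|n_j-n(\xi_j)|\leq1$, and that $H^{n_j}(\xi_j)\to q$. By Proposition \ref{prop:charts} there is $\eta>0$ such that, for large $j$,
\begin{equation}\label{eq:tube}
\{|s|<\eta,\ |t|<\tfrac12\}\subset\Phi_j^{-1}(T(\xi_j))\subset\{|s|<\tfrac12,\ |t|<\tfrac12\}.
\end{equation}
The only horizontal line of the grid is $\{t=0\}$. So Lemma \ref{lemma:turn} shows that
\begin{equation}\label{eq:line}
\text{if $Z_j\in\mathcal Z(\xi_j)$, then every limit of $\Phi_j^{-1}(Z_j)$ contains $\{t=0\}$.}
\end{equation}

\begin{lemma}[\textbf{Tubes}]\label{lemma:tubes}
For every small enough disk $\Delta'\subset\Delta$ centered at $r$:
\begin{enumerate}
\item[(a)] $\mathcal Z$ is locally constant on $\Delta'\cap U^+$;
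\item[(b)] if $r$ is simple, then $\mathcal Z(\xi)$ has at most one element for $\xi\in\Delta'\cap U^+$;
\item[(c)] the tubes $T(\xi)$, $\xi\in\Delta'\cap U^+$, contain all points of $U^+$ close enough to $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by contradiction and pass to subsequences freely.

(a) Otherwise there are $\xi_j\to r$, points $\xi_j'$ as close to $\xi_j$ as we wish, and components $Z_j$ meeting exactly one of $T(\xi_j)$ and $T(\xi_j')$. With $n_j=n(\xi_j)$, both tubes satisfy \eqref{eq:tube} in the same chart. By \eqref{eq:line}, $Z_j$ meets both for large $j$.

(b) Otherwise two distinct components both accumulate on all of $\{t=0\}$. Fix $s_1$ with $\partial g^+(s_1)\neq0$. Then $w_j(s_1,\cdot)$ has at least two zeros tending to $0$, counted with multiplicity. But its limit has a simple zero there.

(c) Let $z_j\to r$ in $U^+$, and write $z_j=\Phi_j(s_j,t_j)$ in the chart with $n_j=n(z_j)$. The points $\xi_j=\Phi_j(s_j,0)\in\Delta$ tend to $r$, and $z_j\in T(\xi_j)$ for large $j$ by \eqref{eq:tube}.
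\end{proof}

\begin{prop}[\textbf{Propagation}]\label{prop:propagation}
Let $r\in\Crit^s$, and let $\Omega$ be a neighborhood of a point $q\in W^u(p)\cap U^+$. There is a neighborhood $\Omega'$ of $r$ with the following property: if an irreducible component $Z$ of $\Crit$ meets $\Omega'$, then $H^n(Z)$ meets $\Omega$ for all large $n$.

The same holds with $\Crit^u$, $W^s(p)\cap U^-$ and $H^{-n}$ in place of $\Crit^s$, $W^u(p)\cap U^+$ and $H^n$.
\end{prop}

\begin{proof}
Replacing $r$ and $q$ by iterates, we may assume that $G^-(r)<\delta$ and $\delta/d^3\leq G^+(q)<\delta/d^2$. Suppose that the statement fails. By Lemma \ref{lemma:tubes}(c), there are $\xi_j\to r$ and $Z_j\in\mathcal Z(\xi_j)$ such that, for each $j$, $H^n(Z_j)$ misses $\Omega$ for infinitely many $n$.

Let $\Delta_j\ni\xi_j$ be disks in $\Delta$ centered at $r$ and shrinking to $r$. Let $W_j$ be the component of $\Delta_j\cap U^+$ containing $\xi_j$. It omits $r$, so Proposition \ref{prop:islands} gives an island $D_j\subset\Delta_j$ with $D_j\cap U^+\subset W_j$. By Lemma \ref{lemma:transverse} and the inclination lemma, the distance from $q$ to $H^n(D_j)$ tends to zero as $n\to\infty$. We can thus choose $n_j\to\infty$ and $\xi_j'\in D_j\cap U^+$ with
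\[
H^{n_j}(\xi_j')\to q,\qquad H^{n_j}(Z_j)\cap\Omega=\emptyset .
\]
By Lemma \ref{lemma:tubes}(a), $Z_j\in\mathcal Z(\xi_j')$. By \eqref{eq:line}, the curves $\Phi_j^{-1}(Z_j)$ accumulate at $(0,0)$. Hence $H^{n_j}(Z_j)$ accumulates at $\iota^u(0)=q$, a contradiction.
\end{proof}

\section{Simple critical points}\label{sec:simple}

Near a crossing of two double lines, a curve may look like $\{s^2t^2=\eps\}$, which is disconnected. We must therefore rule out the possibility that all critical points are multiple.

\begin{prop}\label{prop:simple}
If $J$ is disconnected, then $W^s(p)$ contains a simple point of $\Crit^s$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:saddle}, $G^-$ has critical points on $W^s(p)\cap U^-$. Let $m$ be the least of their multiplicities, and suppose that $m\geq2$. We show that $E^s$ then extends holomorphically along $W^u_{loc}(p)$, and that this is absurd.

\smallskip
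\noindent\textbf{Step 1: Pulling back graphs.} We use coordinates near $p$, as in \cite{DF}, in which
\[
H(x,y)=\big(\lambda x(1+xy\,h_1),\ \mu y(1+xy\,h_2)\big),\qquad|\mu|<1<|\lambda|,
\]
with $h_1,h_2$ holomorphic and small on the bidisk of radius $2$. They are obtained by straightening and linearizing the two invariant manifolds, and then multiplying $x$ by a function of $y$, and $y$ by a function of $x$.

For $(s,t)\in\D^2$ there is a unique orbit segment $(x_k,y_k)_{0\leq k\leq n}$ in this chart with $y_0=t$ and $x_n=s$. Write $x_0=X_n(s,t)$ and $y_n=Y_n(s,t)$. The products $x_ky_k$ are exponentially small in $n$. Therefore $\lambda^nX_n\to s$ and $\mu^{-n}Y_n\to t$ uniformly.

Let $x=\ell(y)$ be a holomorphic germ with $\ell(0)=\xi$, $|\xi|\leq\frac12$. For large $n$, its $n$-th preimage contains the graph of $\ell_n(t)=X_n(s,t)$, $t\in\D$, where $s$ solves $s=\ell(Y_n(s,t))$. Thus $s=\xi+\mu^n(\ell'(0)t+o(1))$. With $\eps_n=(\mu/\lambda)^n$, the Cauchy estimates give
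\begin{equation}\label{eq:pull}
\ell_n(t)=X_n(\xi,t)+\eps_n\big(\ell'(0)\,t+o(1)\big).
\end{equation}
This is uniform over bounded families of functions $\ell$ on a fixed disk.

\smallskip
\noindent\textbf{Step 2: A holomorphic obstruction.} Let $(0,y_0)$, $|y_0|<\frac12$, be a critical point of multiplicity $m$. Near it, write $G^-=\operatorname{Re}\psi$ with $\psi$ holomorphic. For a function $\ell$ of small norm in $H^\infty(\D)$, put $\psi_\ell(y)=\psi(\ell(y),y)$. The derivative $\psi_\ell^{(m)}$ has a unique zero $y_\ell$ near $y_0$. Set
\[
\Theta(\ell)=\psi_\ell'(y_\ell).
\]
This is a bounded holomorphic function of $\ell$ near $0$. If the graph of $\ell$ lies in $W^s(p)$, then $\psi'_\ell$ has a single zero of order $m$ near $y_0$, by the minimality of $m$. Hence $\Theta(\ell)=0$ in that case. Since $m\geq2$, we have $\psi_0''(y_0)=0$, and so
\[
D\Theta(0)[\ell]=(h\ell)'(y_0),\qquad\text{where } h(y)=\partial_x\psi(0,y).
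\]
Note that $h(y_0)\neq0$, because $\partial G^-$ has no zeros.

Let $\mathcal H$ be the set of $\xi$ with $0<|\xi|<\frac12$ such that $(\xi,0)$ is a transverse homoclinic point. It accumulates at $0$. If $\ell$ is the germ of $W^s(p)$ at such a point, then $0=\lambda^n\Theta(\ell_n)\to\xi\,h'(y_0)$. So $h'(y_0)=0$, and $D\Theta(0)$ takes the value $h(y_0)$ on the function $t$. Put $F_n(\xi)=\Theta(X_n(\xi,\cdot))/\eps_n$. By \eqref{eq:pull}, for every germ $\ell$,
\begin{equation}\label{eq:theta}
\Theta(\ell_n)/\eps_n=F_n(\ell(0))+h(y_0)\,\ell'(0)+o(1).
\end{equation}
In particular, at each $\xi\in\mathcal H$ the sequence $-F_n(\xi)/h(y_0)$ converges to the slope $dx/dy$ of $E^s$.

Now apply \eqref{eq:theta} to $\ell=X_1(\xi,\cdot)$, for which $\ell(0)=\xi/\lambda$ and $\ell_n=X_{n+1}(\xi,\cdot)$. We get
\begin{equation}\label{eq:rec}
(\mu/\lambda)\,F_{n+1}(\xi)=F_n(\xi/\lambda)+O(1),\qquad|\xi|\leq\tfrac12 .
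\end{equation}
Let $M_n$ be the maximum of $|F_n|$ on $\{|\xi|\leq\frac12\}$. Suppose that $M_n$ is unbounded, and choose $n_j$ with $M_{n_j}\leq M_{n_j+1}\to\infty$. By \eqref{eq:rec}, $M_{n_j}\to\infty$. Every limit of $F_{n_j}/M_{n_j}$ vanishes on $\mathcal H$, hence identically. Then \eqref{eq:rec} gives $M_{n_j+1}=o(M_{n_j})$, a contradiction.

So the $F_n$ form a normal family. Passing to a limit, we find a holomorphic function $e$ on a small disk $\Delta\subset\{y=0\}$ around $p$ such that the vector $v(\xi)=(e(\xi),1)$ spans $E^s$ at the points of $\mathcal H\cap\Delta$. By Lemma \ref{lemma:transverse}, these points are dense in the relative boundary of $\Delta\cap U^+$, which lies in $J$. By continuity, $v$ spans $E^s$ on all of this boundary.

\smallskip
\noindent\textbf{Step 3: Contradiction.} The function $u=\partial G^+(v)$ is holomorphic on $\Delta\cap U^+$. We claim that it tends to zero at the relative boundary. Let $\zeta\in\Delta\cap U^+$, let $\xi$ be the nearest point of $\Delta\cap K^+$, and let $\eta=|\zeta-\xi|$. By Lemma \ref{lemma:vertical}(a), there is a graph $x=\ell_\zeta(y)$ in $U^+$ through $\zeta$, defined over a disk of fixed radius. The disk $D^s(\xi)\subset K^+$ is a graph $x=\ell_\xi(y)$, with $\ell_\xi'(0)=e(\xi)$. The function $\ell_\zeta-\ell_\xi$ is bounded, has no zeros, and has modulus $\eta$ at $0$. By Harnack's inequality, its derivative at $0$ is $O(\eta\log\frac1\eta)$. Hence
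\[
|e(\zeta)-\ell_\zeta'(0)|=O(\eta\log\tfrac1\eta).
\]
We also apply Harnack's inequality to $G^+$, on the graph of $\ell_\zeta$ and on the disk $\D(\zeta,\eta)\subset\Delta$. At $\zeta$, this gives $|\partial G^+(\ell_\zeta'(0),1)|\leq CG^+(\zeta)$ and $|\partial_xG^+|\leq CG^+(\zeta)/\eta$. Altogether,
\[
|u(\zeta)|\leq C\,G^+(\zeta)\log\tfrac1\eta .
\]
This tends to zero with $\eta$, since $G^+$ is H\"older continuous.

By Rad\'o's theorem, the extension of $u$ by zero is holomorphic on $\Delta$. Its zeros accumulate at $p$, so $u\equiv0$. But by Lemma \ref{lemma:saddle} and invariance, $G^+|_\Delta$ has a critical point in $U^+$. At that point $\partial G^+$ annihilates both $v$ and the tangent line of $\Delta$. This is impossible, since $\partial G^+$ has no zeros.
\end{proof}

\section{Irreducibility and the boundary of the critical locus}\label{sec:proofs}

\begin{lemma}\label{lemma:inf}
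On every irreducible component $Z$ of $\Crit$ we have $\inf_ZG^+G^-=0$.
\end{lemma}

\begin{proof}
The function $G^+G^-$ is invariant. If the infimum is positive, we can move a minimizing sequence by iterates of $H$ into a compact subset of $U^+\cap U^-$. Such a set meets only finitely many irreducible components, so the infimum is attained. The functions $-\log G^+$ and $-\log G^-$ are subharmonic on $Z$, and their sum has a maximum. Hence both are harmonic, which forces $G^+$ and $G^-$ to be constant on $Z$. Then $Z$ is a compact curve in $\C^2$, which is absurd.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:A}.}
Let $r_0\in W^s(p)$ be a simple point of $\Crit^s$ with $G^-(r_0)<\delta$, and let $\Delta'$ be as in Lemma \ref{lemma:tubes}. Since $p$ lies in an island of $W^u(p)$, the inclination lemma gives an island $D\subset\Delta'$ containing $r_0$. The set $\overline D\cap U^+$ is connected. By Lemma \ref{lemma:tubes}, there is thus a neighborhood $\Omega_0$ of $r_0$ which meets at most one irreducible component of $\Crit$.

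We claim that for every irreducible component $Z$,
\begin{equation}\label{eq:claim}
H^{-n}(Z)\cap\Omega_0\neq\emptyset\qquad\text{for all large }n.
\end{equation}
By Lemma \ref{lemma:inf}, there are points $z_j$, each in some iterate of $Z$, with $G^+(z_j)\to0$ and $\delta/d^3\leq G^-(z_j)<\delta/d^2$. We may assume that $z_j\to r$ and $H^{n(z_j)}(z_j)\to q$. By \eqref{eq:w}, either $r\in\Crit^s$ or $q\in\Crit^u$.

If $q\in\Crit^u$, then every neighborhood of $q$ meets an iterate of $Z$, and \eqref{eq:claim} follows from the second half of Proposition \ref{prop:propagation}. If $r\in\Crit^s$, choose $q_0\in\Crit^u\cap W^u(p)$ by Lemma \ref{lemma:saddle}. The first half of Proposition \ref{prop:propagation} shows that every neighborhood of $q_0$ meets an iterate of $Z$, and we conclude as before.

Let $Z_0$ be the component which meets $\Omega_0$. By \eqref{eq:claim}, $H^{-n}(Z)=Z_0$ for all large $n$. Hence $Z$ is invariant, and $Z=Z_0$.
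\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:C}.}
Since $\Crit$ is closed in $U^+\cap U^-$, its boundary always lies in $J^+\cup(J^-\cap U^+)$.

Suppose that $J$ is disconnected. By \eqref{eq:w} and Hurwitz's theorem, $\Crit$ accumulates at every point of $\Crit^s\cap W^s(p)$ and of $\Crit^u\cap W^u(p)$, and these sets are not empty. By Proposition \ref{prop:propagation}, it accumulates at every point of $W^u(p)\cap U^+$ and of $W^s(p)\cap U^-$. So $\overline\Crit$ contains $J^-\cap U^+$ and $J^+\cap U^-$. For $z\in J$, the disk $D^s(z)$ lies in $J^+$, being a limit of the disks of Lemma \ref{lemma:vertical}(a). By Lemma \ref{lemma:vertical}(b) it meets $U^-$ arbitrarily close to $z$. Hence $\overline\Crit$ also contains $J=J^+\cap K^-$, and the first statement follows.

Suppose that $J$ is connected. By Theorem \ref{thm:BS} and \eqref{eq:tangent}, $\F^+$ is transverse to $E^c$ on $J^-\cap U^+$. Let $z_j\in\Crit$ converge to $r\in J^+\cap U^-$. We may assume that $G^-(r)<\delta$ and that $H^{n(z_j)}(z_j)$ converges to a point of $J^-\cap U^+$. Then, for a fixed $k$ and large $j$, the foliation $\F^+$ is tangent to $\K^s$ at $H^{n(z_j)-k}(z_j)$. Pulling back, we see that $T_{z_j}\F^-=T_{z_j}\F^+$ tends to $E^s(r)$. So $r\in\Crit^s$. Finally, $\Crit^s$ is a proper subset of $J^+\cap U^-$, because $G^-$ is not constant on the stable manifold of a saddle.
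\hfill$\square$

\section{Connected Julia sets with connected critical locus}\label{sec:examples}

In this section $H=H_{c,a}$, with $(c,a)$ close to $(-2,0)$. We write orbits as $z_k=(x_k,x_{k-1})$, so that $x_{k+1}=x_k^2+c-ax_{k-1}$. We use the filtration
\[
V=\{|x|,|y|\leq3\},\quad V^+=\{|x|>3,\ |x|\geq|y|\},\quad V^-=\{|y|>3,\ |y|\geq|x|\}.
\]
Thus $H^{\pm1}(V^\pm)\subset V^\pm\subset U^\pm$ and $H(V)\subset V\cup V^+$. Along orbits, $|x_k|$ increases forward in $V^+$ and backward in $V^-$. For $\eps>0$, consider the two compact sets
\[
\mathcal A=\{|x|\leq\eps|a|^{1/2},\ |y^2-2|\leq\eps\},\qquad
\mathcal N=\{|x|\leq|a|^{3/5},\ |y|\leq|a|^{3/10}\}.
\]
The unstable manifolds fold in $\mathcal A$, and $\mathcal N$ will contain a handle of $\Crit$.

\begin{prop}[\textbf{Parameters}]\label{prop:param}
There are $\eps\in(0,1)$ and parameters $(c,a)$ arbitrarily close to $(-2,0)$, with $a\neq0$, such that $\mathcal A$ lies in the basin of an attracting cycle and $\mathcal N\subset U^+$.
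\end{prop}

\begin{proof}
\textbf{Step 1: Passing near the fixed point.} Let $N=4^n$, and write
\[
c=-2+\gamma/N,\qquad a=b/N,\qquad x_1=-2+u/N,\qquad v=bx_0 .
\]
Then $x_{n+1}$ and $x_n$ are polynomials in $(u,\gamma,b,v)$. We claim that, locally uniformly as $n\to\infty$,
\begin{equation}\label{eq:cos}
x_{n+1}\to2\cos\sqrt\ell,\qquad x_n\to2\cos\tfrac12\sqrt\ell,\qquad\text{where }\ell=u-\tfrac\gamma3+\tfrac v4-\tfrac b{12}.
\end{equation}
Indeed, the quantities $E_k=4^{n+1-k}(2-x_k)$ satisfy $E_2=u-\gamma/4+v/4+O(1/N)$ and
\[
E_{k+1}=E_k-4^{k-n-2}E_k^2+4^{-k}(bx_{k-1}-\gamma).
\]
Fix a large $m$. By induction the $E_k$ are bounded for $k\leq n+1-m$. Summing, we get $E_{n+1-m}=\ell+O(4^{-m})+o(1)$. The last $m$ steps converge to the iteration of $x^2-2$, which maps $2\cos\theta$ to $2\cos2\theta$. Letting $m\to\infty$ gives \eqref{eq:cos}.

By Hurwitz's theorem, there are $\gamma_n\to3\pi^2/8$ such that $x_{n+1}=0$ at the point $(\gamma_n,\gamma_n,0,0)$. There $\ell\to\pi^2/4$ and $x_n=\sqrt2+O(1/N)$. Let $A_n,B_n,C_n$ be the derivatives of $x_{n+1}$ at this point with respect to $u,\gamma,b$. They are bounded, with $A_n\to-2/\pi$ and $A_n+B_n\to-4/(3\pi)$.

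\smallskip
\noindent\textbf{Step 2: The return map.} Let $f(z)=z^2-1$, and let $\alpha=(1-\sqrt5)/2$, a repelling fixed point of $f$. Choose $\zeta=\zeta_n$ with
\begin{equation}\label{eq:zeta}
|\zeta-\alpha|\leq10^{-2},\qquad f^K(\zeta)=2i\sqrt N,\qquad K=O(\log n).
\end{equation}
This is possible because $O(\log n)$ preimages bring $2i\sqrt N$ into $\{|z|\leq3\}$, and a fixed iterate of $\D(\alpha,10^{-2})$ covers that disk. Put $\kappa=(\zeta+1)/\sqrt2$ and $\omega=A_nN$. Define $b$ and $\gamma$ by
\[
\omega A_nb=\kappa,\qquad\omega\big((A_n+B_n)(\gamma-\gamma_n)+C_nb\big)=\zeta .
\]
Then $b$ and $\gamma-\gamma_n$ are $O(1/N)$. Moreover $a=\kappa/\omega^2$ with $\frac15<|\kappa|<1$.

Start an orbit at $(x_0,x_{-1})=(z/\omega,y)$, with $|z|\leq\sqrt N$ and $|y|\leq2$. Then $u=\gamma+Nx_0^2-by$. By Taylor's formula, in the coordinates $(z,y)$ the map $R=H^{n+1}$ is
\begin{equation}\label{eq:return}
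R(z,y)=\Big(z^2+\zeta-\kappa y+O\Big(\frac{1+|z|^4}{N}\Big),\ \sqrt2+O\Big(\frac{1+|z|^2}N\Big)\Big).
\end{equation}
Pass to a subsequence along which $\zeta_n$ converges. The limit of $R$ maps everything into the line $\{y=\sqrt2\}$, and it acts there as $f$, since $\zeta-\kappa\sqrt2=-1$. The limit sends $(0,\sqrt2)$ to $z=-1$, and $(0,-\sqrt2)$ to $z=2\zeta+1$. We have $|2\zeta+1|<0.3$, and $|f^2(z)|\leq0.7|z|$ for $|z|\leq0.3$. So both points lie in the basin of the superattracting cycle $\{0,-1\}$.

Hence there is $\eps>0$ such that, for large $n$, the set $\{|z|\leq\eps,\ |y^2-2|\leq\eps\}$ lies in the basin of an attracting cycle of $R$. This set contains $\mathcal A$, because $|\omega|\,|a|^{1/2}<1$.

\smallskip
\noindent\textbf{Step 3: The origin escapes.} Take a point of $\mathcal N$. It has $z^2=O(N^{-2/5})$ and $y=O(N^{-3/5})$. Let $(\tilde z_k,\tilde y_k)$ be its image under $R^{k+1}$, and put
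\[
m_k=\max(|f^k(\zeta)|,2),\qquad\delta_k=|\tilde z_k-f^k(\zeta)|/m_k .
\]
Then $\delta_0=O(N^{-2/5})$. Also $m_k^2\leq2m_{k+1}$, so $m_k$ is non-decreasing and $m_k^2\leq4\sqrt N$ for $k<K$. As long as $k<K$ and $\delta_0,\dots,\delta_k\leq1$, formula \eqref{eq:return} gives
\[
|\tilde z_{k+1}-f^{k+1}(\zeta)|\leq3\delta_km_k^2+O(m_k^4/N),\qquad\text{so}\qquad\delta_{k+1}\leq6\delta_k+O(N^{-1/2}).
\]
By \eqref{eq:zeta}, $6^K$ is polynomial in $n$. Therefore $\delta_K\to0$, that is, $\tilde z_K/\sqrt N\to2i$.

For the next return we use \eqref{eq:cos}, with $\ell\to\pi^2/4-\pi^2$. The orbit arrives close to $\big(2\cosh\frac{\sqrt3\pi}2,\ 2\cosh\frac{\sqrt3\pi}4\big)$, an interior point of $V^+$. All estimates are uniform on $\mathcal N$, so $\mathcal N\subset U^+$ for large $n$.
\end{proof}

The two conclusions of Proposition \ref{prop:param} are open conditions on $(c,a)$. From now on we assume that they hold, and that $|a|$ and $|c+2|$ are very small in terms of $\eps$.

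We write tangent vectors along an orbit as $(v_k,v_{k-1})$, so that
\begin{equation}\label{eq:var}
2x_kv_k=v_{k+1}+av_{k-1}.
\end{equation}
Let $\K$ be the cone field $\{|x_{k-1}v_{k-1}|\leq|v_k|\}$. If $|x_kx_{k-1}|\geq2|a|$ and the vector lies in $\K$ at $z_k$, then \eqref{eq:var} gives $|v_{k+1}|\geq\frac32|x_kv_k|$. So $\K$ is strictly invariant on $\{|xy|\geq2|a|\}$. Consider the set
\[
\mathcal R=\{|x|>\eps/4\}\cup\{|x|>\eps|a|^{1/2},\ |y^2-2|\leq\eps\}.
\]
If $z_{k-1}\in V$ and $|x_k|\leq\eps/4$, then $|x_{k-1}^2-2|\leq\eps$. Therefore
\begin{equation}\label{eq:R}
H(V\cup V^+)\setminus\mathcal A\subset\mathcal R,\qquad\text{and}\qquad z_{k-1},z_k\in\mathcal R\ \Longrightarrow\ |x_kx_{k-1}|\geq2|a| .
\end{equation}

Far along an escaping orbit, $\F^+$ is almost vertical in forward time and $\F^-$ is almost horizontal in backward time \cite{HOV1}. This has two consequences.
\begin{itemize}
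\item[(i)] Suppose that $z_0\in U^+$ and $|x_kx_{k+1}|\geq2|a|$ for all $k\geq1$. Then a non-zero vector tangent to $\F^+$ is outside $\K$ at $z_2$, for otherwise it would stay in $\K$ forever. By \eqref{eq:var}, it satisfies $|x_1v_1|\leq|av_0|$.
\item[(ii)] If $z_0\in V^-$, then a vector tangent to $\F^-$ satisfies $|x_{-1}v_{-1}|\leq|v_0|$. Otherwise \eqref{eq:var} would give $|v_{k-1}|\geq|v_k|$ for all $k<0$.
\end{itemize}

\begin{prop}\label{prop:hyp}
The map $H$ is hyperbolic and $J$ is connected.
\end{prop}

\begin{proof}
Orbits in $J$ avoid $\mathcal A$. By \eqref{eq:R}, $\K$ is strictly invariant over $J$. So $H$ is partially hyperbolic, with $E^c$ in the interior of $\K$.

Let $p$ be any saddle and let $z\in W^u(p)\cap U^+$. The orbit of $z$ avoids $\mathcal A$ and lies in $V\cup V^+$. By \eqref{eq:R}, $W^u(p)$ is tangent to $\K$ along the whole orbit. By (i), it is not tangent to $\F^+$ at $z$. Lemma \ref{lemma:saddle} now shows that $J$ is connected.

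Let $P$ be the closure of the forward orbit of $\mathcal A$. It is a compact subset of the basin, so it is disjoint from $J$. Let $L=\{y=\sqrt2\}$. Since $L\setminus\mathcal A\subset\mathcal R\cap\{|xy|\geq2|a|\}$, it follows from \eqref{eq:R} that the closed curves $H^n(L)$ are tangent to $\K$ outside $P$. Near $J$ they therefore consist of graphs of uniform size. These curves accumulate on all of $J^-$ \cite{BS1}. In the limit, every point of $J$ is the center of a graph of uniform size whose backward images all lie in $V$. By \eqref{eq:tangent}, it is tangent to $E^c$ at its center.

Suppose that $\|DH^{-n}|_{E^c}\|$ does not tend to zero uniformly on $J$. Then a limit of the maps $H^{-n}$ on these graphs is a disk in $K^+$ through a point of $J$, tangent there to $E^c$. This contradicts Lemma \ref{lemma:vertical}(b). So $E^c$ is uniformly expanded.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:B}.}
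It remains to show that $\Crit$ is irreducible. Let $\sigma=|a|^{1/3}$.

\smallskip
\noindent\textbf{Step 1: The handle.} Let $z_0=(x,y)\in\mathcal N$. Its orbit escapes, so it avoids $\mathcal A$, and (i) applies by \eqref{eq:R}. Since $|x_1|\geq1$, the foliation $\F^+$ is spanned at $z_0$ by a vector $(a,X)$, where $X=2x-v_1/v_0$ is holomorphic and $|X-2x|\leq|a|$. Next, $|x_{-2}|\geq1/|a|$, so $z_{-1}\in V^-$. By (ii), $\F^-$ is spanned at $z_0$ by $(Y,1)$, where $Y$ is holomorphic and $|Y-2y|\leq|a|^2$. By the Cauchy estimates, $(X,Y)$ are coordinates on $\frac12\mathcal N$, and there
\[
\Crit=\{XY=a\}.
\]
Let $\Gamma$ be the circle $\{|Y|=\sigma,\ |X|=\sigma^2\}$ on this smooth annulus.

\smallskip
\noindent\textbf{Step 2: A fundamental domain.} For $z_0\in\Crit$, let $(v_k)$ be given by a non-zero vector tangent to both foliations. By (i) and (ii), $\sigma^{-k}|v_k|\to0$ as $k\to\pm\infty$, locally uniformly on $\Crit$. Call an index $k$ \emph{maximal} if it maximizes this sequence. Let $S$ be the set of points of $\Crit$ for which $0$ is maximal. It is closed in $\Crit$, and its iterates cover $\Crit$.

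Let $z_0\in S$, and normalize $v_0=1$. Then $|v_k|\leq\sigma^k$ for all $k$. Equation \eqref{eq:var} at $k=0$ and at $k=1$ gives $2|x_0|\leq|v_1|+\sigma^2$ and $|x_1v_1|\leq\sigma^2$. Hence
\begin{equation}\label{eq:small}
|x_0|\leq\sigma,\qquad\text{and}\qquad|x_0|\leq\sigma^2\ \text{ if }\ |x_1|\geq1 .
\end{equation}
If $|x_{-1}^2-2|\leq\eps$, then $|x_1|\geq1$, and \eqref{eq:small} puts $z_0$ in $\mathcal A$. This is impossible. So $|x_{-1}^2-2|>\eps$, which gives $|ax_{-2}|\geq\eps/2$. It follows that
\begin{equation}\label{eq:past}
z_{-1}\in V^-,\qquad\text{and}\qquad|x_k|>3\ \text{ for all }k\leq-2 .
\end{equation}
In particular, $G^-$ is bounded away from zero on $S$.

By \eqref{eq:small} and \eqref{eq:past}, two distinct maximal indices must be consecutive. If $-1$ and $0$ are both maximal, then $|x_{-1}|\leq\sigma$. Hence $|x_1|\geq1$ and $|x_0|\leq\sigma^2$. So $z_0\in\frac12\mathcal N$ and $|Y|=|v_0/v_{-1}|=\sigma$, that is, $z_0\in\Gamma$. Conversely, by \eqref{eq:small} and \eqref{eq:past}, only $-1$ and $0$ can be maximal at a point of $\Crit\cap\mathcal N$. Thus in the annulus of Step 1 we have
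\[
S=\{|Y|\geq\sigma\},\qquad H(S)=\{|X|\geq\sigma^2\}.
\]
Having $0$ as the only maximal index is an open condition. So $S$ is a piece of $\Crit$ bounded by the two smooth circles $\Gamma$ and $H^{-1}(\Gamma)$, and $\Crit$ is the chain of the pieces $H^k(S)$, $k\in\Z$, glued along the iterates of $\Gamma$. It is enough to prove that the normalization of $S$ is connected.

\smallskip
\noindent\textbf{Step 3: At most one component is unbounded.} By \eqref{eq:small}, $S\subset\{|x|\leq\sigma\}$. If $|x|\leq\sigma$ and $|y|$ is large, then $z_0\in V^-$ and $z_1\in V^+$. The equation of $\Crit$ is then $2x=v_1/v_0+av_{-1}/v_0$, where the first ratio is computed for $\F^+$ and the second for $\F^-$. By (i) and (ii), the right-hand side is holomorphic and of modulus less than $|a|$. By Rouch\'e's theorem, $\Crit$ is a single graph over the $y$-axis in this region.

\smallskip
\noindent\textbf{Step 4: No component is bounded.} Let $Z$ be a bounded component of the normalization of $S$. Since $G^-$ is bounded below on $S$, the set $Z\cap\{G^+\geq t\}$ is compact for every $t>0$. Each boundary circle of $Z$ is contractible in $U^+$, because $\mathcal N\subset U^+$. So $d^cG^+$ has integral zero along it.

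Let $t>0$ be a small regular value of $G^+|_Z$. By Stokes' theorem, $d^cG^+$ has integral zero along $Z\cap\{G^+=t\}$. The integrand has constant sign, so this level set is empty. Thus $G^+>t$ on $Z$, and $Z$ is compact. Its boundary is not empty, since $\C^2$ contains no compact curve.

Consider the holomorphic function $x_{-1}x_1$ on $Z$. On $\Gamma$, the factor $x_1$ is close to $-2$ and $x_{-1}$ is relatively close to $Y/2$. As $Z$ lies on the side $|Y|\geq\sigma$, the winding number along $\Gamma$, oriented as boundary of $Z$, is $-1$. On $H^{-1}(\Gamma)$, the factor $x_{-1}$ is relatively close to $c/a$ and $x_1$ is relatively close to $(X\circ H)/2$. As $H(Z)$ lies on the side $|X|\geq\sigma^2$, the winding number is again $-1$. So $x_{-1}x_1$ has a negative number of zeros on $Z$, which is absurd.

Hence the normalization of $S$ is connected and $\Crit$ is irreducible. Together with Propositions \ref{prop:param} and \ref{prop:hyp}, this proves the theorem.
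\hfill$\square$

\end{document}
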